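\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\operatorname{ht}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Extending quasi-cocycles without malnormality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-cocycles are known to extend from hyperbolically embedded subgroups, which are always almost malnormal. We solve the extension problem for a larger class of subgroups. It also contains all quasiconvex subgroups of hyperbolic groups and all Morse subgroups of CAT(0) groups and hierarchically hyperbolic groups. In every degree and for all normed coefficients, a quasi-cocycle on such a subgroup extends if and only if it is stable in the sense of Cartan and Eilenberg. We give applications to bounded cohomology and stable commutator length. For the ambient groups just listed we also prove a converse to the Hull--Osin theorem: a subgroup from which all quasi-cocycles extend is hyperbolically embedded.
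\end{abstract}

\section{Introduction}

Fix a subfield of $\mathbb C$ as the field of scalars. A \emph{normed $G$-module} is a normed space $V$ on which the group $G$ acts by linear isometries. An $n$-cochain is a $G$-equivariant map $q\colon G^{n+1}\to V$. It is a \emph{quasi-cocycle} if its coboundary $\delta q$ is bounded. For $n=1$ we also write $q(g)=q(1,g)$, and the condition becomes $\sup_{f,g}\|q(fg)-q(f)-fq(g)\|<\infty$. When $V=\R$ with the trivial action, this is the definition of a quasimorphism.

Two quasi-cocycles are \emph{equivalent} if their difference is a coboundary plus a bounded cochain. Following \cite{KKMMM}, we denote the space of equivalence classes by $H^n_{/b}(G,V)$. The coboundary maps this space onto the kernel of the comparison map $H_b^{n+1}(G,V)\to H^{n+1}(G,V)$.

Hull and Osin \cite{HO} asked when a quasi-cocycle on a subgroup $H\le G$ extends to $G$. We first recall what is known.

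\begin{ex}[Hyperbolically embedded subgroups]
If $H$ is hyperbolically embedded in $G$ in the sense of \cite{DGO}, then every anti-symmetric $1$-quasi-cocycle on $H$ extends \cite[Theorem 1.4]{HO}. Frigerio, Pozzetti and Sisto \cite{FPS} generalized this, up to bounded error, to alternating quasi-cocycles of all degrees. Here $H$ is necessarily \emph{almost malnormal}: $H\cap gHg^{-1}$ is finite for all $g\notin H$.
\end{ex}

\begin{ex}[Quasimorphisms]\label{amst}
Suppose that the Cayley graph $\Gamma(G,X)$ is hyperbolic and that each of $H_1,\dots,H_m$ is hyperbolically embedded in $(G,X)$. Antol\'in, Mj, Sisto and Taylor \cite[Theorem 5.5]{AMST} proved that homogeneous quasimorphisms on the $H_i$ have a common extension exactly when they agree on conjugate elements. Each $H_i$ is still almost malnormal. Tao \cite{Tao} extends a quasimorphism whenever a relative Cayley graph is hyperbolic and the quasimorphism satisfies an estimate along all of its cycles. Tao's theorem also covers certain normal subgroups, which we do not treat. Both results concern degree one and trivial real coefficients.
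\end{ex}

Without malnormality there is an obstruction. Given a cochain $q$ on $H$ and $g\in G$, define a cochain on $gHg^{-1}$ by
$$(g\cdot q)(x_0,\dots,x_n)=g\,q(g^{-1}x_0g,\dots,g^{-1}x_ng).$$
We call a quasi-cocycle $q$, or its class, \emph{stable} if for every $g\in G$ the restrictions of $q$ and $g\cdot q$ to $H\cap gHg^{-1}$ are equivalent. In degree one this means that, for each $g$,
$$\sup_{a\in H\cap gHg^{-1}}\|q(a)-g\,q(g^{-1}ag)\|<\infty .$$
Restrictions of quasi-cocycles on $G$ are stable. For subgroups of finite index, the converse follows from the transfer argument of Cartan and Eilenberg \cite[Chapter XII]{CE}. It fails in general, even in hyperbolic groups: the commutator subgroup of a closed hyperbolic surface group carries stable quasimorphisms that do not extend \cite{KKMMM}.

Our main result is that stability is the only obstruction for a large class of subgroups. The full statement, which allows several subgroups, is Theorem \ref{full}. A subgroup of a finitely generated group is \emph{Morse} if every quasi-geodesic with endpoints in the subgroup stays within a distance of it that depends only on the quasi-geodesic constants.

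\begin{thm}\label{main}
Let $H\le G$ satisfy one of the following.
\begin{enumerate}
\item[(a)] $H$ is hyperbolically embedded in $G$.
\item[(b)] $G$ is hyperbolic and $H$ is quasiconvex.
\item[(c)] $G$ is a CAT(0) group or a hierarchically hyperbolic group (for instance, a mapping class group), and $H$ is Morse.
\item[(d)] $G$ acts acylindrically on a hyperbolic space, $H$ is finitely generated, and its orbit map is a quasi-isometric embedding.
\item[(e)] $G$ acts metrically properly on a geodesic space and $H$ has a strongly contracting orbit.
\end{enumerate}
Let $V$ be a normed $G$-module and $n\ge1$. An $n$-quasi-cocycle on $H$ with values in $V$ is the restriction of a quasi-cocycle on $G$ if and only if it is stable. The extension can be chosen to depend linearly on the quasi-cocycle.
\end{thm}

In case (a) stability is automatic, so we recover the theorems of \cite{HO} and \cite{FPS}. No alternation hypothesis is needed, a point raised in \cite{FPS}. Case (b) includes every finitely generated subgroup of a finitely generated free group. For quasimorphisms the criterion takes a simple form.

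\begin{cor}\label{qm}
Let $H\le G$ be as in Theorem \ref{main}. A homogeneous quasimorphism $\varphi$ on $H$ extends to a homogeneous quasimorphism on $G$ if and only if $\varphi(h)=\varphi(h')$ whenever $h,h'\in H$ are conjugate in $G$.
\end{cor}

As in \cite{HO,FPS}, we project a simplex to every coset of $H$, discard the small projections, and sum over the cosets. For the sum to have bounded defect, those papers use the fact that different points have \emph{exactly} the same projection to most of the relevant cosets. Their proofs of this fact break down when cosets overlap. In Section \ref{random} we construct random projections for which it holds with high probability. The use of averaging to get exponential convergence is inspired by Mineyev's flow \cite{Min}.

The resulting sum is not an extension; it behaves like a transfer map. In Section \ref{extend} we correct it in finitely many steps, by induction on the number of cosets fixed by an infinite subgroup. This number is bounded, as it is for quasiconvex subgroups \cite{GMRS}.

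Section \ref{app} contains three applications. The first is a stable elements theorem for bounded cohomology. Stability of a bounded class is defined by the same condition as above.

\begin{cor}\label{bc}
Let $H$ be a quasiconvex subgroup of a hyperbolic group $G$, let $V$ be a Banach $G$-module, and let $n\ge3$. A class in $H^n_b(H,V)$ extends to $G$ if and only if it is stable and its image in $H^n(H,V)$ extends to $G$. If $G$ is free, stability alone suffices.
\end{cor}

Hull and Osin showed that hyperbolically embedded subgroups are undistorted for the stable commutator length, and that finitely generated subgroups of free groups need not be. We account for all of the distortion. Let $B_1(H)$ be the kernel of $\R[H]\to H_1(H,\R)$. Let $N\subseteq\R[H]$ be spanned by the differences $h-h'$ of elements of $H$ that are conjugate in $G$, and put $N_0=N\cap B_1(H)$.

\begin{cor}\label{scl}
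Let $H\le G$ be as in Theorem \ref{main}. There is a constant $L$ such that for all $c\in B_1(H)$, and in particular for all $c\in[H,H]$,
$$\scl_G(c)\le\inf_{\nu\in N_0}\scl_H(c+\nu)\le L\,\scl_G(c).$$
\end{cor}

Finally, the authors of \cite{FPS} express the hope that hyperbolically embedded subgroups can be characterized by bounded cohomology. We obtain such a characterization in many groups. A different one, using $\ell^\infty$-cohomology, appears in \cite{MPSV}.

\begin{thm}\label{conv}
For a subgroup $H$ of a finitely generated group $G$, consider the following conditions.
\begin{enumerate}
\item[(i)] $H$ is hyperbolically embedded in $G$.
\item[(ii)] For every real Banach $G$-module $V$, every $1$-quasi-cocycle on $H$ with values in $V$ extends to $G$.
\item[(iii)] $H$ is Morse and almost malnormal.
\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $G$ is hyperbolic, CAT(0), or hierarchically hyperbolic, the three conditions are equivalent.
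\end{thm}

The equivalence of (i) and (iii) is well known for hyperbolic groups; see \cite{Gen} for cubical groups. What is new here is condition (ii). We do not know whether (ii) implies (i) in an arbitrary group.

\section{Preliminaries}

\paragraph{Cochains on free sets.}
Let $K$ be a group and let $W,W'$ be non-empty free $K$-sets. A chain map $\mathbb Q[W^{\bullet+1}]\to\mathbb Q[W'^{\bullet+1}]$ is \emph{admissible} if it is $K$-equivariant, preserves the augmentation, and is $\ell^1$-bounded in each degree. Examples are the maps induced by equivariant maps $W\to W'$, and the alternation operator.

\begin{lem}\label{free}
For any normed $K$-module $V$, the complex of equivariant maps $W^{\bullet+1}\to V$ modulo the bounded ones has cohomology canonically isomorphic to $H^\bullet_{/b}(K,V)$. Every admissible chain map induces the canonical isomorphism.
\end{lem}

\begin{proof}
Admissible maps exist between any two such complexes. Any two admissible maps are joined by an equivariant homotopy that is bounded in each degree. To construct it, work by induction on the degree and on orbit representatives, filling each cycle by its cone on a point. Coning does not increase the $\ell^1$-norm.
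\end{proof}

In particular, every class has an alternating representative. Also $q$ and $g\cdot q$ are equivalent when $q$ is a quasi-cocycle on $G$, since $(g\cdot q)(x_0,\dots,x_n)=q(x_0g,\dots,x_ng)$. Thus restrictions are stable. Note that $H^n_{/b}(K,V)=0$ if $K$ is finite.

\paragraph{Hyperbolically immersed collections.}
Given subgroups $H_1,\dots,H_m\le G$, let $\Y=\bigsqcup_i G/H_i$. We view each $Y\in\Y$ as a subset of $G$ carrying a label $i$. Its stabilizer $G_Y$ acts freely and transitively on it. A \emph{marked coset} is a pair $(Y,y)$ with $y\in Y\in\Y$. The group $G$ acts freely on marked cosets.

The next definition is modelled on the projection axioms of \cite{BBF}, but it allows cosets to have unbounded projections to one another.

\begin{defn}\label{imm}
The collection $\{H_1,\dots,H_m\}$ is \emph{hyperbolically immersed} in $G$ if there exist a left-invariant pseudometric $d$ on $G$, equivariant families of maps $\pi_Y\colon G\to Y$ and pseudometrics $\rho_Y\colon Y\times Y\to[0,\infty]$, and a constant $C\ge1$ satisfying (I1)--(I4) below. For $x,z\in G$ we write
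$$\rho_Y(x,z)=\rho_Y(\pi_Yx,\pi_Yz),\qquad I_Y(x,z)=[\,d(x,Y),\,d(x,\pi_Yz)\,]\subset\R.$$
Diameters of subsets of $Y$ are measured in $\rho_Y$.
\begin{enumerate}
\item[(I1)] Balls of finite radius in $(Y,\rho_Y)$ are finite, and $d\le\rho_Y$ on $Y$. The map $\pi_Y$ is the identity on $Y$, and $d(x,\pi_Yx)=d(x,Y)$.
\item[(I2)] If $\rho_Y(x,z)>C$, then $d(x,z)\ge d(x,\pi_Yx)+d(\pi_Yx,\pi_Yz)+d(\pi_Yz,z)-C$.
\item[(I3)] For all $x,z\in G$ and $t\in\R$, there are at most $C$ cosets $Y$ such that $\rho_Y(x,z)>C$ and $I_Y(x,z)$ meets $[t,t+1]$.
\item[(I4)] For each $i$, the marked cosets $(Y,\pi_Y1)$ with $\diam\pi_Y(H_i)>C$ lie in finitely many $H_i$-orbits.
\end{enumerate}
\end{defn}

If $\rho_Y(x,z)>C$, then $I_Y(x,z)\subseteq[0,d(x,z)+C]$ by (I2). So (I3) shows that, for fixed $x$ and $z$, only finitely many $Y$ satisfy $\rho_Y(x,z)>C$.

\begin{prop}\label{he}
A finite hyperbolically embedded collection is hyperbolically immersed.
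\end{prop}

\begin{proof}
Suppose that the collection is hyperbolically embedded in $(G,X)$. As in \cite{FPS}, add to $\Gamma(G,X)$ a vertex $v_Y$ for each $Y\in\Y$, joined to all points of $Y$ by edges of length $1/4$. Let $d$ be the resulting path metric. Let $\rho_Y$ be the translate to $Y$ of the relative metric, which is locally finite by the definition of a hyperbolic embedding. Choose nearest points $\pi_Yx$ equivariantly. Then (I1) holds.

By \cite[Lemmas 2.8 and 2.9]{FPS}, there is a constant $D$ with two properties. First, if $\rho_Y(x,z)\ge D$, then every geodesic from $x$ to $z$ passes through $v_Y$. Second, $\diam\pi_Y(Y')<D$ for $Y'\ne Y$. Take $C\ge D$ large. The first property gives $d(x,z)=d(x,Y)+\frac12+d(z,Y)$, and hence (I2). It also gives (I3), because $I_Y(x,z)$ lies within $1/4$ of the position of $v_Y$ on a fixed geodesic from $x$ to $z$. The second property gives (I4).
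\end{proof}

\paragraph{Strongly contracting subgroups.}
A subset $A$ of a geodesic space is \emph{strongly contracting} if balls disjoint from $A$ have uniformly bounded nearest point projections to $A$. Such sets are strongly constricting and Morse \cite[Section 2]{ACT}. Thus there is a constant $c$ with the following properties.
\begin{enumerate}
\item[(S1)] Geodesics with endpoints in $A$ lie in the $c$-neighborhood of $A$.
\item[(S2)] Let $p,p'$ be points of $A$ nearest to $x,z$, with $d(p,p')>c$. Then every geodesic from $x$ to $z$ has a subsegment in the $c$-neighborhood of $A$ that starts within $c$ of $p$ and ends within $c$ of $p'$.
\end{enumerate}

\begin{prop}\label{contr}
Let $G$ act isometrically on a geodesic space $S$ with base point $o$. Suppose that each $H_i$ acts metrically properly and that $H_io$ is strongly contracting. Suppose also that
\begin{enumerate}
\item[(W)] for each $\varepsilon$ there is $L(\varepsilon)>0$ such that, whenever $h\in\bigcup_i H_i$ and $d(o,ho)\ge L(\varepsilon)$, only finitely many elements of $G$ move both $o$ and $ho$ by at most $\varepsilon$.
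\end{enumerate}
Then $\{H_1,\dots,H_m\}$ is hyperbolically immersed, with $d(x,z)=d(xo,zo)$ and $\rho_Y=d$.
\end{prop}

\begin{proof}
Choose nearest points $\pi_Yx$ equivariantly, with $\pi_Y$ the identity on $Y$. Then (I1) holds, and (S2) gives (I2) for any $C\ge4c$. Put $L=L(4c)+6c$. We claim that there is a constant $N_*$ with the following property.
\begin{enumerate}
\item[$(*)$] If $u,v\in S$ and $|d(u,v)-L|\le2c$, then at most $N_*$ marked cosets $(Y,y)$ satisfy $d(yo,u)\le2c$ and $d(Yo,v)\le2c$.
\end{enumerate}
Indeed, write $Y=yH_i$ and choose $h\in H_i$ with $d(yho,v)\le2c$. Then $|d(o,ho)-L|\le6c$, which leaves finitely many possible pairs $(i,h)$. If $y_1$ and $y_2$ give the same pair, then $y_1^{-1}y_2$ moves $o$ and $ho$ by at most $4c$. So $(*)$ follows from (W).

Take $C=2(2L+4c+1)+2N_*$. For (I3), parametrize a geodesic from $xo$ to $zo$ by arc length. If $Y$ is counted in (I3), the subsegment given by (S2) has length at least $C-2c$, and its parameter interval meets $[t-c,t+1+c]$. This interval therefore contains $[t-c-L,\,t-c]$ or $[t+1+c,\,t+1+c+L]$. Applying $(*)$ to the endpoints of these two segments, we find at most $2N_*$ cosets.

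For (I4), suppose that $\diam\pi_Y(H_i)>C$, and choose $h\in H_i$ with $\rho_Y(1,h)>C/2$. A geodesic from $o$ to $ho$ contains a segment of length $L$ that lies in the $c$-neighborhood of $Yo$ and starts within $c$ of $(\pi_Y1)o$. By (S1), its endpoints are within $c$ of points $h_1o,h_2o$ with $h_1,h_2\in H_i$. Hence $h_1^{-1}(Y,\pi_Y1)$ is counted by $(*)$ for $u=o$ and $v=h_1^{-1}h_2o$. By properness there are finitely many such $v$.
\end{proof}

Condition (W) holds for proper actions and for acylindrical actions, and quasiconvex subsets of hyperbolic spaces are strongly contracting. This covers cases (b), (d) and (e) of Theorem \ref{main}. It also covers the collections of Example \ref{amst}, by \cite[Section 2.4]{AMST}.

Morse subsets are strongly contracting in CAT(0) spaces \cite{Cas} and in injective spaces \cite{SZ}. Every hierarchically hyperbolic group acts properly and coboundedly on an injective space \cite{HHP}. So (c) is a special case of (e). Thus $\{H\}$ is hyperbolically immersed in all five cases.

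\section{Random projections}\label{random}

In this section and the next, $\{H_1,\dots,H_m\}$ is hyperbolically immersed in $G$, and we use the notation of Definition \ref{imm}. Put
$$\langle x,u,z\rangle=d(x,u)+d(u,z)-d(x,z).$$
Moving $u$ by a distance $r$ changes this quantity by at most $2r$.

\begin{lem}\label{basic}
Let $Y\in\Y$ and $x,u,z\in G$.
\begin{enumerate}
\item[(a)] If $\rho_Y(x,z)>C$, then $\langle x,\pi_Yx,z\rangle\le C$ and $\langle x,\pi_Yz,z\rangle\le C$.
\item[(b)] If $d(x,z)<d(x,Y)-C$, then $\rho_Y(x,z)\le C$.
\item[(c)] If $\langle x,u,z\rangle\le5C$ and $d(u,Y)\ge4C$, then $\rho_Y(x,u)\le C$ or $\rho_Y(u,z)\le C$. In particular, if also $z=\pi_Yx$, then $\rho_Y(x,u)\le C$.
\item[(d)] If $\langle x,u,z\rangle\le5C$ and $d(u,z)\ge d(z,Y)+20C$, then either $\rho_Y(x,u)\le C$, or both $\rho_Y(x,z)$ and $\rho_Y(u,z)$ are at least $17C$.
\end{enumerate}
\end{lem}

\begin{proof}
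Parts (a) and (b) are immediate from (I2). If (c) fails, apply (a) to the pairs $(x,u)$ and $(u,z)$ at the point $\pi_Yu$. Adding the two inequalities gives $\langle x,u,z\rangle\ge2d(u,Y)-2C\ge6C$, a contradiction.

For (d), suppose that $\rho_Y(x,u)>C$. Let $p$ be either $\pi_Yx$ or $\pi_Yu$, and let $r=d(p,\pi_Yz)$. By (a),
\begin{align*}
d(x,u)&\ge d(x,\pi_Yz)+d(\pi_Yz,u)-2r-C\\
&\ge d(x,z)+d(u,z)-2d(z,Y)-2r-C.
\end{align*}
Hence $5C\ge\langle x,u,z\rangle\ge40C-2r-C$. So $\rho_Y(p,z)\ge r\ge17C$.
\end{proof}

Fix $Y\in\Y$. We call $\hh(u)=d(u,Y)$ the \emph{height} of $u\in G$, and we put $M=30C$.

\begin{defn}
Let $u\in G$ and $w=\pi_Yu$. A point $g\in G$ is a \emph{gate} of $u$ if $M\le\hh(g)\le\hh(u)-M$ and $g$ lies in a coset $Z\in\Y$ with
$$\rho_Z(u,w)>3C,\qquad\rho_Z(g,w)\le C.$$
Let $R(x)$ be the set of points reached from $x$ by passing to a gate one or more times.
\end{defn}

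Thus a gate is roughly a point at which the route from $u$ to $Y$ leaves another coset. The next lemma shows that errors do not accumulate when we pass from gate to gate.

\begin{lem}\label{reach}
Let $x\in G$, $w_0=\pi_Yx$ and $u\in R(x)$. Then
\begin{equation}\label{inv}
\langle x,u,w_0\rangle\le5C,\qquad\rho_Y(x,u)\le C.
\end{equation}
There is a constant $N_1$, independent of $x$ and $Y$, such that at most $N_1$ points of $R(x)$ have their height in any given interval of length $M$. In particular, $R(x)$ is finite.
\end{lem}

\begin{proof}
We show by induction that every $u\in R(x)$ lies in a coset $Z$ with
\begin{equation}\label{inv2}
\rho_Z(x,w_0)>C,\qquad\rho_Z(u,w_0)\le2C.
\end{equation}
Note that (\ref{inv2}) implies (\ref{inv}), by parts (a) and (c) of Lemma \ref{basic}, and that (\ref{inv}) is trivial for $u=x$.

Suppose that $u$ satisfies (\ref{inv}). Let $g$ be a gate of $u$, with $Z$ and $w=\pi_Yu$ as in the definition. We have $d(w,w_0)\le C$ and $d(w,Z)\ge d(w,g)-C\ge M-C$. So Lemma \ref{basic}(b) gives $\rho_Z(w,w_0)\le C$. Therefore $\rho_Z(g,w_0)\le2C$ and $\rho_Z(u,w_0)>2C$.

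Next, $\langle u,g,w\rangle\le3C$ by Lemma \ref{basic}(a), so $\rho_Y(u,g)\le C$ by Lemma \ref{basic}(c). Hence
$$d(w_0,Z)\le d(w_0,g)\le\hh(g)+2C\le\hh(u)-28C\le d(u,w_0)-28C.$$
Apply Lemma \ref{basic}(d) to $Z$ and the points $x,u,w_0$. Either alternative gives $\rho_Z(x,w_0)>C$. This proves (\ref{inv2}) for $g$.

For $u$ and $Z$ as in (\ref{inv2}), we have $\hh(u)-2C\le d(w_0,Z)\le\hh(u)+C$. So (I3), applied to $(w_0,x)$, bounds the number of cosets $Z$ that arise from heights in an interval of length $M$. Each of them contributes points only from a $\rho_Z$-ball of radius $2C$. Such balls have uniformly bounded cardinality, since there are finitely many orbits of marked cosets.
\end{proof}

Give $\{0,1\}^G$ the uniform product measure and the shift action of $G$. For $\omega\in\{0,1\}^G$, call $g$ \emph{open} if $\omega(g)=1$ and \emph{closed} otherwise. We define a walk starting at $x$ as follows. At a point $u$, consider those open gates of $u$ whose height is not shared by another open gate of $u$. If there are none, stop. Otherwise move to the highest one.

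The walk stops at some $u\in R(x)\cup\{x\}$, and we set $\pi_Y^\omega(x)=\pi_Yu$. This point depends on finitely many coordinates of $\omega$, and
\begin{equation}\label{close}
\rho_Y(\pi_Y^\omega x,\pi_Yx)\le C,\qquad\pi_{gY}^{g\omega}(gx)=g\,\pi_Y^\omega(x).
\end{equation}
The following estimate is the purpose of the construction.

\begin{prop}\label{key}
For $x,y,z\in G$, let $\mathcal A(x,y;z)$ be the set of all $Y\in\Y$ with $\rho_Y(x,z)>10C$ and $\rho_Y(y,z)>10C$. There is a constant $\kappa$, independent of $x,y,z$, such that
$$\sum_{Y\in\mathcal A(x,y;z)}\mathbb P\bigl(\pi_Y^\omega x\ne\pi_Y^\omega y\bigr)\le\kappa .$$
\end{prop}

\begin{proof}
List the finite set $\mathcal A=\mathcal A(x,y;z)$ as $Y_1,Y_2,\dots$ so that $d(z,\pi_{Y_r}x)$ is non-increasing in $r$. We show that the $r$-th term of the sum decays exponentially, with uniform constants.

Fix $Y=Y_r$ and put $a=d(z,\pi_Yx)$. Heights and gates are taken with respect to $Y$. Call $Z\in\mathcal A$ \emph{early} if $d(z,Z)\ge a+2M$. If $s<r$ and $Y_s$ is not early, then $I_{Y_s}(z,x)$ meets $[a,a+2M]$. By (I3), there are thus at least $r-1-C(2M+1)$ early cosets.

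Let $Z$ be early and put $g=\pi_Zz$. Below, $v$ stands for either $x$ or $y$. Lemma \ref{basic}(a) gives $\langle v,g,z\rangle\le C$.

\medskip\noindent\emph{Step 1: the position of $g$.} We have
$$d(x,g)\le d(x,z)-d(z,Z)+C\le\hh(x)+a-d(z,Z)+C\le\hh(x)-2M+C.$$
Thus $\hh(g)\ge2M-C$, and $\rho_Y(x,g)\le C$ by Lemma \ref{basic}(b). It follows that $\rho_Y(g,z)>9C$. Lemma \ref{basic}(c), applied to $y,g,z$, now gives $\rho_Y(y,g)\le C$. In particular $\rho_Y(x,y)\le2C$.

We have $|d(z,\pi_Yg)-a|\le C$, and $\langle g,\pi_Yg,z\rangle\le C$ by Lemma \ref{basic}(a). Hence
\begin{equation}\label{height}
|\hh(g)-(d(z,Z)-a)|\le2C.
\end{equation}
Also $d(z,Z)\le d(v,z)+C\le\hh(v)+a+3C$, and therefore
\begin{equation}\label{top}
\hh(g)\le\hh(v)+5C.
\end{equation}

\medskip\noindent\emph{Step 2: $g$ is a gate of every $u\in R(v)\cup\{v\}$ with $\hh(u)\ge\hh(g)+M$.} Put $w=\pi_Yu$ and $w_0=\pi_Yv$. By Step 1 and (\ref{inv}), both points are within $3C$ of $\pi_Yx$. So their distances to $z$ are at most $a+3C<d(z,Z)-C$. Lemma \ref{basic}(b) gives
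$$\rho_Z(g,w)=\rho_Z(z,w)\le C,\qquad\rho_Z(z,w_0)\le C.$$
In particular $\rho_Z(v,w_0)>9C$. Moreover,
$$d(w_0,Z)\le d(w_0,g)\le\hh(g)+C\le d(u,w_0)-29C.$$
By (\ref{inv}), we may apply Lemma \ref{basic}(d) to $Z$ and the points $v,u,w_0$. Either alternative gives $\rho_Z(u,w_0)>8C$. Hence $\rho_Z(u,w)>6C$, and $g$ is a gate of $u$.

\medskip\noindent\emph{Step 3: coupling.} By (\ref{height}) and (I3), there is a uniform constant $N_2$ such that at most $N_2$ early cosets $Z$ have $\hh(\pi_Zz)$ in any given interval of length $M$. By (\ref{top}), at most $2N_2$ of them have $\hh(\pi_Zz)>\min\{\hh(x),\hh(y)\}-M$. From the remaining points $\pi_Zz$ we can select $g_1,\dots,g_k$ whose heights differ pairwise by at least $M$, where
$$k\ge\frac{r-1-C(2M+1)}{N_2}-2.$$
By Step 2, each $g_j$ lies in $R(x)\cap R(y)$.

Let $E_j$ be the event that $g_j$ is open and all other points of $R(x)\cup R(y)$ with height in $[\hh(g_j),\hh(g_j)+M)$ are closed. These events depend on disjoint sets of coordinates, so they are independent. By Lemma \ref{reach}, each has probability at least $2^{-2N_1}$.

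Suppose that $E_j$ occurs, and consider the walk from $v$. It starts at height at least $\hh(g_j)+M$. As long as it is at such a height, $g_j$ is an eligible move, by Step 2. So the walk moves to an open point of height at least $\hh(g_j)$. This point is either $g_j$ or again has height at least $\hh(g_j)+M$. Since heights drop by at least $M$ at each move, the walk must visit $g_j$. The walks from $x$ and from $y$ coincide from then on. Therefore
$$\mathbb P(\pi_Y^\omega x\ne\pi_Y^\omega y)\le(1-2^{-2N_1})^k,$$
and summing over $r$ completes the proof.
\end{proof}

\section{Extending quasi-cocycles}\label{extend}

We can now state the general form of the main theorem.

\begin{thm}\label{full}
Let $\{H_1,\dots,H_m\}$ be hyperbolically immersed in $G$, let $V$ be a normed $G$-module, and let $n\ge1$. A tuple $(\alpha_i)$ lies in the image of the restriction map
$$H^n_{/b}(G,V)\to\bigoplus_{i=1}^mH^n_{/b}(H_i,V)$$
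if and only if, for all $i,j$ and all $g\in G$, the classes $\alpha_i$ and $g\cdot\alpha_j$ have the same restriction to $H_i\cap gH_jg^{-1}$.
\end{thm}

For $n=1$ and $V=\R$, this contains the theorem of \cite{AMST} quoted in Example \ref{amst}. We start by describing how the stabilizers intersect. For a non-empty finite set $\tau\subseteq\Y$, put $G_\tau=\bigcap_{Y\in\tau}G_Y$. Call $Y$ \emph{$\tau$-large} if $\diam\pi_Y(G_\tau)>3C$.

\begin{lem}\label{fin}
\begin{enumerate}
\item[(a)] There are finitely many $G_\tau$-orbits of $\tau$-large cosets. For each $\tau$-large $Y$, the set $\pi_Y(G_\tau)$ is a finite union of $G_{\tau\cup\{Y\}}$-orbits.
\item[(b)] The sets $\tau$ for which $G_\tau$ is infinite have bounded cardinality and form finitely many $G$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $K\le G$, call a set of marked cosets \emph{$K$-finite} if it lies in finitely many $K$-orbits. By (I1), this property is preserved when each mark is allowed to move a bounded $\rho_Y$-distance. Put
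$$P(K,x)=\{(Y,\pi_Y(kx)) : k\in K,\ \diam\pi_Y(Kx)>3C\}.$$
It suffices to show that $P(G_\tau,1)$ is $G_\tau$-finite.

We first show that $P(H_i,x)$ is $H_i$-finite for every $x$. Each orbit has a representative of the form $(Y,\pi_Yx)$. The set $E=\{Y:\rho_Y(1,x)>C\}$ is finite, so we may assume that $Y\notin E$. Then $\pi_Yx$ is within $C$ of $\pi_Y1$. The cosets with $\diam\pi_Y(H_i)>C$ are handled by (I4). For any other $Y$, there is $h\in H_i$ with $\rho_Y(h,hx)>C$, since otherwise $\diam\pi_Y(H_ix)\le3C$. Then $Y'=h^{-1}Y$ belongs to $E$, and $\pi_Yx$ is within $2C$ of $\pi_Yh=h\,\pi_{Y'}1$. These marked cosets also form an $H_i$-finite set.

Since $P(gH_ig^{-1},1)=gP(H_i,g^{-1})$, the set $P(G_Z,1)$ is $G_Z$-finite for every $Z\in\Y$. Now $P(G_\tau,1)\subseteq\bigcap_{Z\in\tau}P(G_Z,1)$. In a free $G$-set, the intersection of a $K$-orbit and a $K'$-orbit is empty or is a $(K\cap K')$-orbit. Hence $P(G_\tau,1)$ is $G_\tau$-finite.

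(b) Let $G_\tau$ be infinite. For $Y\in\tau$ and $a\in G_\tau$ we have $\pi_Ya=a\pi_Y1$. By (I1), we can therefore choose $a$ with $\rho_Y(1,a)>C$ for all $Y\in\tau$. Put $t=d(1,a)/2$. Since $d(a,Y)=d(1,Y)$, axiom (I2) gives $d(1,Y)\le t+C/2$. Consequently $d(1,\pi_Ya)\ge2t-d(1,Y)\ge t-C/2$. Thus $I_Y(1,a)$ meets $[t-C/2,t+C/2]$ for every $Y\in\tau$, and (I3) gives $|\tau|\le C(C+1)$.

If $G_{\tau\cup\{Y\}}$ is infinite, then so is $\pi_Y(G_\tau)$, and hence $Y$ is $\tau$-large. The finiteness of the number of orbits now follows from (a) by induction on $|\tau|$.
\end{proof}

Call a tuple of points of $Y$ \emph{small} if its diameter is at most $22C$. Let $f=(f_Y)_{Y\in\Y}$ be a family of alternating maps $f_Y\colon Y^{n+1}\to V$ that vanish on small tuples. Its \emph{transfer} is
$$Tf(x_0,\dots,x_n)=\sum_{Y\in\Y}\mathbb E\,f_Y(\pi_Y^\omega x_0,\dots,\pi_Y^\omega x_n).$$
By (\ref{close}), the term for $Y$ vanishes unless $\rho_Y(x_i,x_j)>20C$ for some $i,j$. So the sum is finite. Each expectation is a finite convex combination with rational coefficients, so $V$ need not be complete.

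The family $\delta f$ also vanishes on small tuples, and $\delta Tf=T\delta f$. By (\ref{close}), if the family $f$ is equivariant under a subgroup of $G$, then so is $Tf$.

\begin{lem}\label{bound}
If $n\ge2$, then $\|Tf\|_\infty\le(n+1)^3\kappa\,\sup_Y\|f_Y\|_\infty$.
\end{lem}

\begin{proof}
Suppose that $f_Y(\pi_Y^\omega x_0,\dots,\pi_Y^\omega x_n)\ne0$. Then $\rho_Y(x_i,x_j)>20C$ for some $i,j$. Choose a third index $l$. After exchanging $i$ and $j$ if necessary, we have $\rho_Y(x_i,x_l)>10C$. Thus $Y\in\mathcal A(x_j,x_l;x_i)$. Since $f_Y$ is alternating, $\pi_Y^\omega x_j\ne\pi_Y^\omega x_l$. Now apply Proposition \ref{key} to each triple $(i,j,l)$.
\end{proof}

Let $(\alpha_i)$ satisfy the condition of Theorem \ref{full}; we call such a tuple \emph{stable}. For $Y=gH_i$, put $\alpha_Y=g\cdot\alpha_i\in H^n_{/b}(G_Y,V)$. The restriction of $\alpha_Y$ to $G_\tau$ is the same for all $Y\in\tau$, and we denote it by $\alpha_\tau$.

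\begin{lem}\label{step}
Let $k\ge1$, and suppose that $\alpha_\tau=0$ whenever $|\tau|>k$. Then there is $\beta\in H^n_{/b}(G,V)$ whose restriction to $G_\tau$ is $k\alpha_\tau$ whenever $|\tau|=k$.
\end{lem}

\begin{proof}
Represent each $\alpha_i$ by an alternating quasi-cocycle on $H_i$. The small tuples form finitely many $H_i$-orbits, so the quasi-cocycle is bounded on them. We may therefore assume that it vanishes on them. Translating by $G$, we obtain a $G$-equivariant family $q=(q_Y)$ in which $q_Y$ represents $\alpha_Y$.

By Lemma \ref{fin}(b), the sets $\tau$ with $|\tau|=k$ and $G_\tau$ infinite form finitely many orbits. It suffices to verify the conclusion for one representative of each. Let $\tau$ be a representative, put $A=G_\tau$, and let $Y\notin\tau$ be $\tau$-large. Put $B=G_{\tau\cup\{Y\}}$, and let $W_Y$ be the $C$-neighborhood of $\pi_Y(A)$ in $(Y,\rho_Y)$. This set contains $\pi_Y^\omega(A)$ for all $\omega$. By Lemma \ref{fin}(a), it is a finite union of $B$-orbits. Since $\alpha_{\tau\cup\{Y\}}=0$, Lemma \ref{free} gives
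\begin{equation}\label{dec}
q_Y=\delta s_Y+b_Y\quad\text{on }W_Y^{n+1},
\end{equation}
where $s_Y$ and $b_Y$ are $B$-equivariant and $b_Y$ is bounded. After alternation, we may assume that both are alternating. We make these choices for one $Y$ in each of the finitely many $A$-orbits and translate them by $A$.

Suppose that $n\ge2$. The small tuples in $W_Y$ form finitely many $B$-orbits, so $s_Y$ is bounded on them. Setting $s_Y$ equal to zero on these tuples changes $b_Y$ by a bounded amount. After this change, both $s_Y$ and $b_Y$ vanish on small tuples.

Suppose that $n=1$. Then $s_Y$ is an equivariant function on finitely many orbits, so it is bounded. Hence $q_Y$ is bounded on $W_Y^2$. There is a single bound $M_0$ for all representatives $\tau$ and all $\tau$-large $Y\notin\tau$. Throughout the family $q$, replace every value of norm at most $M_0$ by zero. The new family is still equivariant and alternating, vanishes on small tuples, and represents the same classes. Now (\ref{dec}) holds with $s_Y=0$ and $b_Y=0$.

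In either case, $\delta Tq=T\delta q$ is bounded by Lemma \ref{bound}. So $Tq$ is a quasi-cocycle on $G$. Let $\beta$ be its class.

Fix a representative $\tau$. Extend $s_Y$ and $b_Y$ by zero outside $W_Y$, and set them equal to zero for all other cosets. This gives $A$-equivariant families $s$ and $b$. If $Y$ is not $\tau$-large, then $\pi_Y^\omega(A)$ has diameter at most $5C$, so $Y$ contributes nothing to $Tq$ on $A$. Hence, on $A^{n+1}$,
$$Tq=\sum_{Y\in\tau}\mathbb E\,q_Y\circ\pi_Y^\omega+\delta Ts+Tb .$$
The cochain $Tb$ is bounded: it is zero if $n=1$, and Lemma \ref{bound} applies if $n\ge2$. For $Y\in\tau$, the group $A$ stabilizes $Y$, and $\sigma\mapsto\mathbb E\,\pi_Y^\omega(\sigma)$ is an admissible chain map from the free $A$-set $A$ to the free $A$-set $Y$. By Lemma \ref{free}, each of the $k$ terms of the sum represents $\alpha_\tau$. Thus $\beta$ restricts to $k\alpha_\tau$.
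\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
The condition is necessary, because $G$ acts trivially on $H^n_{/b}(G,V)$. Conversely, let $(\alpha_i)$ be stable. By Lemma \ref{fin}(b), there is $k$ such that $\alpha_\tau=0$ whenever $|\tau|>k$. If $k\ge1$, take $\beta$ from Lemma \ref{step} and put $\alpha_i'=\alpha_i-\frac1k\beta|_{H_i}$. The new tuple is stable and has $\alpha'_\tau=0$ for $|\tau|=k$. By restriction to subgroups, the same holds for all $|\tau|>k-1$. After $k$ such steps we reach the zero tuple. So $(\alpha_i)$ is the restriction of the sum of the classes subtracted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{he} and \ref{contr} and the discussion following them, $\{H\}$ is hyperbolically immersed. Let $q$ be a stable quasi-cocycle on $H$. Theorem \ref{full} provides a quasi-cocycle $Q$ on $G$ with $Q|_H=q+\delta s+b$, where $b$ is bounded. Extend $s$ and $b$ equivariantly to tuples that lie in a single left coset of $H$, and by zero to all other tuples. Call the results $\tilde s$ and $\tilde b$. Then $Q-\delta\tilde s-\tilde b$ is a quasi-cocycle that restricts to $q$.

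Thus restriction is a linear surjection onto the space of stable quasi-cocycles, and it has a linear section. Composing this section with alternation gives alternating extensions of alternating quasi-cocycles.
\end{proof}

\begin{rem}
The papers \cite{HO,FPS} also allow infinite hyperbolically embedded collections, provided that only finitely many of the quasi-cocycles are non-zero. Our construction covers this case. Apply Proposition \ref{he} to the finitely many relevant subgroups, using the coned-off graph of the whole collection. Only the step $k=1$ is needed. The quasi-cocycle $Tq$ vanishes on each remaining subgroup, because all projections of that subgroup have diameter less than $D$.
\end{rem}

\section{Applications}\label{app}

\paragraph{Bounded cohomology.}
We use Mineyev's theorem \cite{Min}: if $K$ is hyperbolic and $V$ is a Banach $K$-module, then the comparison map $H^j_b(K,V)\to H^j(K,V)$ is surjective for all $j\ge2$.

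\begin{proof}[Proof of Corollary \ref{bc}]
Both conditions are clearly necessary. For any group $K$ there is a natural exact sequence
$$H_b^{n-1}(K,V)\to H^{n-1}(K,V)\to H^{n-1}_{/b}(K,V)\to H^n_b(K,V)\to H^n(K,V).$$
If $K$ is hyperbolic and $n\ge3$, the first map is surjective. So $H^{n-1}_{/b}(K,V)$ is naturally isomorphic to the kernel of the last map. This applies to $H$ and to all the groups $H\cap gHg^{-1}$, which are quasiconvex.

Let $\gamma\in H^n_b(H,V)$ satisfy both conditions. By Mineyev's theorem for $G$, we can subtract from $\gamma$ the restriction of a bounded class on $G$ so that its image in $H^n(H,V)$ becomes zero. What remains is stable, so it corresponds to a stable element of $H^{n-1}_{/b}(H,V)$. This element extends by Theorem \ref{main}. Finally, if $G$ is free, then $H^n(H,V)=0$.
\end{proof}

\paragraph{Stable commutator length.}
Let $Q(K)$ be the space of homogeneous quasimorphisms on $K$, and let $D(\varphi)$ denote the defect of $\varphi$. We use two facts from \cite[Chapter 2]{Cal}. The quotient $Q(K)/\Hom(K,\R)$ is a Banach space with norm $D$. The stable commutator length extends to a seminorm on $B_1(K)$ that satisfies Bavard duality:
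$$\scl_K(c)=\sup_{\varphi\in Q(K),\ D(\varphi)>0}\frac{\varphi(c)}{2D(\varphi)} .$$

\begin{proof}[Proof of Corollary \ref{qm}]
Every quasimorphism is at bounded distance from a unique homogeneous one, so $H^1_{/b}(K,\R)=Q(K)$. Under this identification, stability is exactly the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scl}]
Elements of $Q(G)$ vanish on $N$. Hence $\scl_G(c)=\scl_G(c+\nu)\le\scl_H(c+\nu)$ for all $\nu\in N_0$, which is the first inequality.

Let $E\subseteq Q(H)/\Hom(H,\R)$ consist of the classes that vanish on $N_0$. It is closed, since evaluation on an element of $B_1(H)$ is continuous. The space $N/N_0$ embeds in $H_1(H,\R)$. So after subtracting a homomorphism, we may represent each class in $E$ by a quasimorphism that vanishes on $N$. By Corollary \ref{qm}, the bounded restriction map $Q(G)/\Hom(G,\R)\to E$ is therefore surjective. The open mapping theorem gives a constant $L$ such that every $[\varphi]\in E$ has a preimage $[\psi]$ with $D(\psi)\le LD(\varphi)$.

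Fix $c\in B_1(H)$. By the Hahn--Banach theorem, there is a linear functional $\varphi$ on $B_1(H)$ with
$$|\varphi|\le\scl_H,\qquad\varphi|_{N_0}=0,\qquad\varphi(c)=\inf_{\nu\in N_0}\scl_H(c+\nu).$$
Extend it linearly to $\R[H]$. Bavard duality gives $\scl_H(g+h-gh)\le1/2$ and $\scl_H(h^k-kh)=0$. So $\varphi$ is a homogeneous quasimorphism with $D(\varphi)\le1/2$, and $[\varphi]\in E$. For $\psi$ as above,
$$\varphi(c)=\psi(c)\le2D(\psi)\scl_G(c)\le L\,\scl_G(c).\qedhere$$
\end{proof}

In particular, $\scl_H$ and $\scl_G$ are bi-Lipschitz equivalent on $B_1(H)$ if and only if $\scl_H$ vanishes on $N_0$. If $H$ is almost malnormal, every element of $Q(H)$ vanishes on $N$, and we recover the undistortion theorem of \cite{HO}.

\paragraph{Recognizing hyperbolically embedded subgroups.}
Hull and Osin's theorem, in the form of Theorem \ref{main}(a), gives (i)$\Rightarrow$(ii) in Theorem \ref{conv}. We prove the other two implications.

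\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Let $d$ be a word metric on $G$ with respect to a finite generating set. For $Y\in G/H$, let $U_Y$ be the Arens--Eells space of $(Y,d)$. This is the completion of the space of finitely supported functions on $Y$ with sum zero, in the norm dual to the Lipschitz seminorm. Writing $e_a$ for the indicator function of $a$, we have $\|e_b-e_a\|=d(a,b)$.

Let $V$ be the $\ell^1$-sum of the spaces $U_Y$, with $G$ acting by translation. By (ii), the cocycle $(a,b)\mapsto e_b-e_a\in U_H$ on $H$ extends to a quasi-cocycle $Q\colon G^2\to V$. Put $D=\|\delta Q\|_\infty$, and write $Q_Y$ for the components of $Q$.

Let $g\notin H$ and $a\in H\cap gHg^{-1}$. The vector $Q(1,a)$ lies in $U_H$ and has norm $d(1,a)$. The vector $Q(g,ag)=gQ(1,g^{-1}ag)$ lies in $U_{gH}$. Both $Q(1,a)+Q(a,ag)$ and $Q(1,g)+Q(g,ag)$ are within $D$ of $Q(1,ag)$. Comparing their components in $U_H$ gives $d(1,a)\le2\|Q(1,g)\|+2D$. So $H\cap gHg^{-1}$ is finite.

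Now put $f(x)=Q_H(1,x)$. Then
$$\|f(x)-f(y)\|\le\|Q_H(x,y)\|+D,\qquad\|f(a)-f(b)\|=d(a,b)\quad(a,b\in H).$$
In particular, $f$ is $L$-Lipschitz for some $L$. We have $\|Q_H(x,xg)\|=\|Q_{x^{-1}H}(1,g)\|$ and $d(x,H)=d(1,x^{-1}H)$. For each $g$, only finitely many components of $Q(1,g)$ have norm greater than $1$. So for every integer $r\ge1$ there is an integer $R\ge1$ such that
$$\|f(x)-f(y)\|\le D+1\quad\text{whenever }d(x,y)\le r\text{ and }d(x,H)\ge R.$$

Consider an edge path with endpoints in $H$ in which every subpath from $x$ to $y$ has length at most $\lambda d(x,y)+\lambda$. Take $r\ge2\lambda(D+1)$ and the corresponding $R$. Consider a maximal subpath whose vertices are at distance at least $R$ from $H$. Let $\ell$ be its length and $x,y$ its endpoints, and choose $a,b\in H$ at distance $R$ from $x,y$ respectively. Cutting the subpath into pieces of length at most $r$, we get
$$d(x,y)\le2R+\|f(a)-f(b)\|\le2R(1+L)+(\ell/r+1)(D+1).$$
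Hence $\ell\le\ell/2+\lambda\bigl(2R(1+L)+D+2\bigr)$. This bounds $\ell$ in terms of $\lambda$, so $H$ is Morse.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) for the groups listed in Theorem \ref{conv}]
The group $G$ acts properly and coboundedly on a space in which the orbit of $H$ is strongly contracting. By Proposition \ref{contr}, $\{H\}$ is hyperbolically immersed, with $\rho_Y=d$. Morse subgroups are finitely generated and undistorted \cite{Tra}, so $d$ is quasi-isometric to a word metric on $H$.

By \cite[Theorem 8(1)]{FPS}, it suffices to verify the axioms of \cite{BBF}. Put $d_Y(X,Z)=\diam\pi_Y(X\cup Z)$. The axioms require a constant $\theta$ such that, for all distinct cosets $X,Y,Z$:
\begin{itemize}
\item $\diam\pi_Y(X)\le\theta$;
\item $\min\{d_Y(X,Z),d_Z(X,Y)\}\le\theta$;
\item for fixed $X$ and $Z$, only finitely many $Y$ satisfy $d_Y(X,Z)>\theta$.
\end{itemize}

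For $Y\ne H$, the group $G_{\{H,Y\}}$ is finite. Lemma \ref{fin}(a) with $\tau=\{H\}$ therefore gives a uniform bound $\theta_0$ on $\diam\pi_Y(X)$. Let $x\in X$. If both $\rho_Y(x,\pi_Zx)>C$ and $\rho_Z(x,\pi_Yx)>C$, then (I2) gives both $d(x,Z)>d(x,Y)$ and $d(x,Y)>d(x,Z)$, which is absurd. So the second axiom holds with $\theta=C+2\theta_0$. The third holds with the same constant, because for fixed $x\in X$ and $z\in Z$ only finitely many $Y$ satisfy $\rho_Y(x,z)>C$.
\end{proof}

\end{document}
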